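\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=26mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\Large\textbf{The energy of spiral points on the sphere}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} logarithmic energy, Riesz energy, generalized spiral points,\\ Fibonacci points, Kronecker limit formula, Diophantine approximation}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 31C20, 11K38, 11E45, 11J83}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
The generalized spiral points of Rakhmanov, Saff and Zhou were proposed in 1994 as a candidate for what is now Smale's seventh problem. Their energy, like that of the spherical Fibonacci points, has been studied through numerical experiments. We determine the asymptotics of the logarithmic energy, and of every Riesz energy with exponent $s>-2$, for both families. In particular, both miss the minimal logarithmic energy by a positive constant times the number of points $N$. For the generalized spiral points we find the linear term and an oscillating fourth term of order $N^{3/4}$. For the Fibonacci points the coefficient of $N$ has no limit: it is a nonconstant periodic function of $\log N$, and the remaining error is $O(N^{\varepsilon})$. We also treat spirals with an arbitrary irrational angle.
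\end{abstract}

\section{Introduction}

This paper concerns the logarithmic and Riesz energies
\begin{equation}\label{energies}
E_{\log}=\sum_{j\neq k}\log\frac{1}{|\x_j-\x_k|}\qquad\textrm{and}\qquad E_s=\sum_{j\neq k}\frac{1}{|\x_j-\x_k|^{s}}
\end{equation}
of points $\x_1,\ldots,\x_N$ placed along a spiral on the unit sphere $\mathbb{S}^2$. Spiral points are given by a one-line formula for every $N$, and they are used in numerical integration \cite{ABD}, star catalogs \cite{BAU} and weather modelling \cite{SP}. See \cite{BHS,HMS} for surveys.

It is convenient to subtract the two leading terms of the minimal energy and to work with
\[ \RR=E_{\log}-\left(\frac12-\log2\right)N^2+\frac12N\log N . \]
B\'etermin and Sandier \cite{BS} proved that the minimum of $\RR$ over all sets of $N$ points is $C_{\log}N+o(N)$, where
\begin{equation}\label{triangular}
C_{\log}\le C_{\triangle}:=2\log2+\frac12\log\frac23+3\log\frac{\sqrt{\pi}}{\Gamma(1/3)}=-0.055605\ldots
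\end{equation}
The constant $C_\triangle$ comes from the triangular lattice \cite{BRHS}. Smale's seventh problem \cite{SM} asks for a fast construction of points whose energy is within $O(\log N)$ of the minimum.

Rakhmanov, Saff and Zhou \cite{RSZ} introduced their spiral with this problem in mind, and found that it performs well for $N\le12000$. Later computations by Hardin, Michaels and Saff \cite[Section 3.1]{HMS} suggested that for the generalized spiral points and the Fibonacci points $\RR$ has order $N$, but with a coefficient that is not optimal. We know of no proof of these observations, and of no determination of the coefficients. The difficulty of analyzing such sets motivated the Diamond ensemble of Beltr\'an and Etayo \cite{BE}. Rigorous results have since been obtained mostly for sets designed for the purpose \cite{BMO,LG,ST}, in addition to earlier ones for random sets \cite{AZ,ABS}. Recently Kabra et al.\ \cite{KA} gave a construction which attains $C_{\triangle}$ under an unproved locality assumption. Our aim is to find the asymptotics of \eqref{energies} for the classical spirals themselves.

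We use the area preserving coordinates
\[ X(u,w)=\left(2\sqrt{u(1-u)}\cos2\pi w,\ 2\sqrt{u(1-u)}\sin2\pi w,\ 1-2u\right),\qquad u\in[0,1],\ w\in\mathbb{R}/\mathbb{Z}. \]
The generalized spiral points with parameter $C>0$ are $\x_k=X(u_k,w_k)$, $1\le k\le N$, where
\begin{equation}\label{rsz}
u_k=\frac{k-1}{N-1},\qquad w_1=w_N=0,\qquad w_k=w_{k-1}+\frac{C}{4\pi\sqrt{Nu_k(1-u_k)}}\quad(1<k<N).
\end{equation}
The value $C=3.6$ was chosen in \cite{RSZ} by experiment. Bauer's version \cite{BAU}, in which $C=2\sqrt{\pi}$, is
\begin{equation}\label{bauer}
u_k=\frac{k-1/2}{N},\qquad w_k=\frac{C\sqrt N}{4\pi}\arccos(1-2u_k).
\end{equation}
Throughout the paper $N\ge10$, and $\varepsilon>0$ is arbitrary.

\begin{thm}\label{spiraltheorem} Let $C>0$, $Y=4\pi/C^2$ and $\rho=2\pi\sqrt{N}/C$. Both \eqref{rsz} and \eqref{bauer} satisfy
\[ \RR=\left(\frac{\pi Y}{6}-\frac{\log(\pi Y)}{2}\right)N+\frac{N}{\sqrt{\rho}}\sum_{k=1}^{\infty}\frac{\sigma_{-1}(k)}{\sqrt k}e^{-2\pi kY}\cos\left(2\pi k\rho-\frac{\pi}{4}\right)+O(N^{1/2+\varepsilon}), \]
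where $\sigma_{-1}(k)=\sum_{d\mid k}1/d$. The implied constant depends only on $C$ and $\varepsilon$.
\end{thm}

For $C=3.6$ the coefficient of $N$ is $-0.04924\ldots$ By \eqref{triangular}, the points of Rakhmanov, Saff and Zhou therefore exceed the minimal energy by more than $0.0063N$ for all large $N$, and do not solve Smale's problem. No other choice of $C$ helps. The best one is $C=2\pi/\sqrt3=3.627\ldots$, which explains the experimental value, and it gives the coefficient $(1-\log3)/2=-0.04930\ldots$ The same number was obtained heuristically in \cite{BE} for points on parallel circles.

For an irrational $\alpha$, let $\RR_N(\alpha)$ be the value of $\RR$ for the points
\begin{equation}\label{kronecker}
\x_k=X\left(\frac{k-1/2}{N},k\alpha\right),\qquad1\le k\le N.
\end{equation}
The Fibonacci points \cite{SP} correspond to $\alpha=1/\phi$, where $\phi=(1+\sqrt5)/2$. Let $\gamma$ be Euler's constant, and let $L_5$ be the Dirichlet $L$-function of the quadratic character modulo $5$.

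\begin{thm}\label{fibonaccitheorem} There is a nonconstant smooth function $\Phi$ with period $2\log\phi$ such that
\[ \RR_N(1/\phi)=N\Phi(\log N)+O(N^{\varepsilon}). \]
The mean value of $\Phi$ is
\[ \frac{\log5}{4}-\frac{\log\pi}{2}-\frac{\gamma}{2}+\frac{L_5'(1)}{2L_5(1)}\approx-0.0448 . \]
\end{thm}

Thus $\RR_N(1/\phi)/N$ does not converge. All Fourier coefficients of $\Phi$ are given in \eqref{fourier} below. The amplitude of the oscillation is only about $10^{-4}$, so it is easily missed in computations. For other angles, the energy is governed by Diophantine approximation. Let $\|\cdot\|$ be the distance to the nearest integer. We call $\alpha$ badly approximable if $n\|n\alpha\|\gg1$ for $n\in\mathbb{N}$, and of type $1$ if $n\|n\alpha\|\gg_{\varepsilon}n^{-\varepsilon}$ for every $\varepsilon>0$. Almost every $\alpha$ is of type $1$.

\begin{thm}\label{angletheorem} Let $\alpha$ be irrational.
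\begin{enumerate}
\item[(i)] We have $\RR_N(\alpha)=O(N)$ if and only if $\alpha$ is badly approximable.
\item[(ii)] There is an absolute constant $c>0$ such that $\liminf_{N\to\infty}\RR_N(\alpha)/N\ge C_{\triangle}+c$ for every $\alpha$ of type $1$.
\item[(iii)] Let $\psi:(0,\infty)\to(0,\infty)$ be nondecreasing. Then $\limsup_{N\to\infty}\RR_N(\alpha)/(N\psi(\log N))$ is finite for a.e.\ $\alpha$ if $\sum_{k\ge1}1/\psi(k)$ converges, and infinite for a.e.\ $\alpha$ if the series diverges.
\end{enumerate}
\end{thm}

These results rest on Theorem \ref{maintheorem} in Section \ref{mainsection}, which expresses the energy of a general spiral as an integral along a curve on the modular surface. In Section \ref{relatedsection} we work out the Riesz energies, and comment on rational Fibonacci lattices.

\section{Main estimates}\label{mainsection}

Let $e(x)=e^{2\pi ix}$, and let $\sigma$ be the normalized surface measure on $\mathbb{S}^2$. For $\tau=x+iy$ with $y>0$, the quadratic form $Q_{\tau}(n,m)=|n\tau+m|^2/y$ has determinant $1$. With $(n,m)$ running over $\mathbb{Z}^2\setminus\{0\}$, set
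\[ h(\tau)=\max\frac{1}{Q_{\tau}(n,m)},\qquad\vartheta_{\tau}(t)=\sum e^{-\pi tQ_{\tau}(n,m)},\qquad\zeta_{\tau}(s)=\sum Q_{\tau}(n,m)^{-s/2}. \]
In terms of the Dedekind eta function, set also
\begin{equation}\label{W}
W(\tau)=-\log\left(\sqrt{\pi y}\,|\eta(\tau)|^2\right)=\frac{\pi y}{6}-\frac{\log(\pi y)}{2}+2\sum_{k=1}^{\infty}\sigma_{-1}(k)e^{-2\pi ky}\cos2\pi kx .
\end{equation}
All four functions are invariant under $\mathrm{SL}_2(\mathbb{Z})$, and $h(\tau)=y$ on the standard fundamental domain. Hence
\begin{equation}\label{Wsize}
h(\tau)/2-O(1)\le W(\tau)\ll h(\tau).
\end{equation}
The Epstein zeta function $\zeta_{\tau}$ is meromorphic in $\mathbb{C}$, with a single pole at $s=2$. Kronecker's limit formula and the functional equation \cite[Chapter I]{SI} give
\begin{equation}\label{limitformula}
\begin{split}
\zeta_{\tau}(s)&=\frac{2\pi}{s-2}+2\pi\left(\gamma-\log2+\frac{\log\pi}{2}+W(\tau)\right)+O(|s-2|),\\
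\zeta_{\tau}(s)&=-1+\left(W(\tau)-\frac{\log4\pi}{2}\right)s+O(|s|^2),
\end{split}
\end{equation}
locally uniformly in $\tau$. Finally, let $V_s=2^{1-s}/(2-s)$, which for $s<2$ is the Riesz energy of $\sigma$.

\subsection{General spirals}

Let $N-1\le M\le N+1$, let $\xi_k=\xi_1+k-1$, $1\le k\le N$, be nodes in $[0,M]$, and let $\theta$ be a smooth real function on $I=[1,M-1]$. A \emph{spiral} is a set of points $\x_k=X(\xi_k/M,w_k)$ such that $w_k=\theta(\xi_k)$ whenever $\xi_k\in I$. Note that every element of $\xi_1+\mathbb{Z}$ in $[2,M-2]$ is a node. Put
\[ \Delta(\xi)=\frac{\xi(M-\xi)}{M},\qquad y(\xi)=\frac{1}{4\pi\Delta(\xi)},\qquad\tau(\xi)=\theta'(\xi)+iy(\xi). \]
Then $\Delta\asymp\min\{\xi,M-\xi\}$, $|\Delta'|\le1$ and $|\Delta''|\ll1/\Delta$. We call a family of spirals \emph{regular} if, uniformly over the family and over $\xi\in I$,
\begin{equation}\label{regular}
\theta^{(j)}(\xi)\ll_j\Delta(\xi)^{1/2-j}\quad\textrm{for all }j\ge2,\qquad h(\tau(\xi))\ll_{\varepsilon}N^{\varepsilon}\quad\textrm{for all }\varepsilon>0.
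\end{equation}

\begin{thm}\label{maintheorem} Consider a regular family of spirals. Let $B=1$ if $\theta'$ is constant, and $B=N^{1/2}$ otherwise. Then
\begin{equation}\label{mainlog}
\RR=\int_IW(\tau(\xi))\dd\xi+O(BN^{\varepsilon}).
\end{equation}
For any $s>-2$ with $s\neq0,2$,
\begin{equation}\label{mainriesz}
E_s=V_sN^2+\left(\frac{M}{4\pi}\right)^{s/2}\int_I\zeta_{\tau(\xi)}(s)\dd\xi+O\left((BN^{s/2}+1)N^{\varepsilon}\right).
\end{equation}
Moreover,
\begin{equation}\label{maintwo}
E_2=\frac14N^2\log N+\frac{\gamma-\log2}{2}N^2+\frac12N\RR+O(BN^{1+\varepsilon}).
\end{equation}
The implied constants depend only on $s$, $\varepsilon$ and the constants in \eqref{regular}.
\end{thm}

Describing a spiral by a path in the space of lattices is an idea from phyllotaxis. It appears in the work of Levitov \cite{LE} on cylinders and of Bacher \cite{BA} in the plane. The local lattices of the Fibonacci points are described in \cite{SP}, and the eta function is used as an energy in this context in \cite{AKN}. Two difficulties have to be overcome to obtain Theorem \ref{maintheorem}. First, a regular spiral need not be locally close to a lattice: in \eqref{rsz} the offset between neighboring turns changes by an amount of order one from each turn to the next. We therefore attach a lattice to the midpoint of each \emph{pair} of nodes. Second, for $s\le2$ the interaction has long range, and distant pairs have to be controlled with high precision.

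We follow the classical method of Riemann and Ewald, and write the kernel as an integral of Gaussians. Let
\[ T(t)=\sum_{j\neq k}e^{-tM|\x_j-\x_k|^2/4},\qquad U(t)=T(t)+N-N^2\frac{1-e^{-tM}}{tM},\qquad\Theta(t)=\int_I\vartheta_{\tau(\xi)}(t)\dd\xi . \]
Fix $0<\delta<1/20$ and put $K=N^{\delta}$. We may assume that $N$ is large, so that $h(\tau(\xi))\le K^{1/10}$ on $I$. We write $f\lesssim g$ if $f\ll K^{c}g$ with an absolute constant $c$, and we call a quantity negligible if it is $O(N^{-a})$ for every $a$. Implied constants may depend on $\delta$.

By a packing argument, there are $O(r_0h(\tau))$ nonzero vectors with $Q_\tau(n,m)\le r_0$. Hence $\vartheta_{\tau}(t)\ll h(\tau)/t$, and
\begin{equation}\label{tail}
\sum_{\pi Q_{\tau}(n,m)\ge r_0}e^{-\pi tQ_{\tau}(n,m)}\ll\frac{h(\tau)}{t}e^{-tr_0/2}\quad(r_0>0),\qquad\vartheta_{\tau}(t)\ll\frac{h(\tau)}{t}e^{-t/h(\tau)}.
\end{equation}

\begin{lem}\label{shortlemma} For $K^{-1}\le t\le K^{12}$ we have $T(t)-\Theta(t)\lesssim B$. For $t\ge K^{12}$ we have $T(t)+\Theta(t)\ll N^2e^{-t/K^{11}}$.
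\end{lem}

\begin{proof} Write an ordered pair of distinct nodes as $(\xi-n/2,\xi+n/2)$, so that $n\in\mathbb{Z}\setminus\{0\}$ and $\xi\in\xi_1+n/2+\mathbb{Z}$. Let $\x=X(u,w)$ and $\x'=X(u',w+d)$ be the corresponding points, and let $r=M|\x-\x'|^2/4$. The haversine formula reads
\[ \frac{|\x-\x'|^2}{4}=\left(\sqrt{u'(1-u)}-\sqrt{u(1-u')}\right)^2+4\sqrt{uu'(1-u)(1-u')}\sin^2\pi d . \]
With $\Delta=\Delta(\xi)$ and $A=\Delta+n^2/(4M)$ we have $Mu'(1-u)=A+n/2$ and $Mu(1-u')=A-n/2$. Therefore
\begin{equation}\label{distance}
r=\frac{n^2}{2(A+S)}+4S\sin^2\pi d,\qquad\textrm{where }S=\sqrt{A^2-n^2/4}.
\end{equation}
Since $|n|/2\le\min\{\xi,M-\xi\}$, we have $A\le2\Delta$, and so $r\ge n^2/(8\Delta)$.

Let $J$ be the interval on which $\Delta\ge K^{10}$. There are $O(K^{20})$ pairs with $\xi\notin J$, and each of them has $r\ge K^{-10}/8$. For $\xi\in J$ we compare $r$ with
\[ r^*=\pi\min_{m\in\mathbb{Z}}Q_{\tau(\xi)}(n,m)=\frac{n^2}{4\Delta}+4\pi^2\Delta\|n\theta'(\xi)\|^2 . \]
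If $|n|>3K\sqrt{\Delta}$, then both $r$ and $r^*$ exceed $K^2$. Suppose that $0<|n|\le3K\sqrt{\Delta}$. For every $\xi\in J\cap(\xi_1+n/2+\mathbb{Z})$ with this property the numbers $\xi\pm n/2$ are indeed nodes, and $\Delta$ varies by a bounded factor between them. Both $A$ and $S$ equal $\Delta(1+O(K^2/\Delta))$. In the Taylor expansion about the midpoint the quadratic terms cancel, so \eqref{regular} gives
\[ d=\theta(\xi+n/2)-\theta(\xi-n/2)=n\theta'(\xi)+O(\beta K^3/\Delta), \]
where $\beta=0$ if $\theta'$ is constant, and $\beta=1$ otherwise. If $\min\{r,r^*\}\le K^2$, then $\|d\|$ and $\|n\theta'(\xi)\|$ are both $O(K/\sqrt{\Delta})$. Viewing $\sqrt{r}$ and $\sqrt{r^*}$ as lengths of vectors in $\mathbb{R}^2$, we then obtain from \eqref{distance} that
\begin{equation}\label{comparison}
\sqrt r=\sqrt{r^*}+O\left(K^3\Delta^{-1}+\beta K^3\Delta^{-1/2}\right).
\end{equation}
This error is $O(K^{-2})$, whereas $r^*\ge K^{-1/10}$. Consequently $r\ge K^{-11}$ for all pairs. Together with \eqref{tail}, this proves the second claim.

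Now let $K^{-1}\le t\le K^{12}$. For a given $\xi\in J$, the number of $n$ with $\min\{r,r^*\}\le K^2$ is $\lesssim1$, because all of them satisfy $r^*\le2K^2$. For these we use $|e^{-tr}-e^{-tr^*}|\le\sqrt t\,|\sqrt r-\sqrt{r^*}|$. By \eqref{comparison}, the total error over all $\xi\in J\cap(\xi_1+\frac12\mathbb{Z})$ is $\lesssim\log N+\beta\sqrt N\lesssim B$. The terms with $\min\{r,r^*\}>K^2$ are negligible. Set $G_{n,m}(\xi)=e^{-\pi tQ_{\tau(\xi)}(n,m)}$. If $\xi\in J$ and either $n=0$, or $m$ is not the chosen minimizer in the definition of $r^*$, then $Q_{\tau(\xi)}(n,m)\ge\Delta\ge K^{10}$. Such terms are negligible by \eqref{tail}. We have thus shown that
\begin{equation}\label{discretesum}
T(t)-\sum_{(n,m)\neq0}\ \sum_{\xi\in J\cap(\xi_1+n/2+\mathbb{Z})}G_{n,m}(\xi)\lesssim B .
\end{equation}

It remains to replace the inner sums by integrals. We have $Q_{\tau(\xi)}(n,m)=|v|^2$ with $v=(n\sqrt y,(n\theta'+m)/\sqrt y)$, and $|n|/\sqrt y\le4\pi\Delta|v|$. Hence \eqref{regular} gives $|v'|\ll|v|\Delta^{-1/2}$ and $|v''|\ll|v|\Delta^{-1}$. It follows that
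\[ \sum_{(n,m)\neq0}|G_{n,m}^{(j)}(\xi)|\ll\Delta^{-j/2}\vartheta_{\tau(\xi)}(t/2)\lesssim\Delta^{-j/2},\qquad j=0,1,2. \]
By the trapezoidal rule, the sum of a function $G$ over the points in $J$ of any translate of $\mathbb{Z}$ equals
\[ \int_JG+O\left(\int_J|G''|+\int_{J'}(|G|+|G'|)\right), \]
where $J'$ consists of the two unit intervals at the ends of $J$. The double sum in \eqref{discretesum} therefore differs from $\int_J\vartheta_{\tau(\xi)}(t)\dd\xi$ by $\lesssim\int_J\Delta^{-1}\dd\xi+1\lesssim1$. The integral over $I\setminus J$ is also $\lesssim1$, and the first claim follows.
\end{proof}

\begin{lem}\label{longlemma} We have $U(t)\ge0$ for all $t>0$ and any set of $N$ points. For a regular family, $U(t)\lesssim\min\{1,tM\}$ for $0<t\le K^{-1}$.
\end{lem}

\begin{proof} On $\mathbb{S}^2\times\mathbb{S}^2$ we have
\[ e^{-tM|\x-\x'|^2/4}=e^{-tM/2}\sum_{j=0}^{\infty}\frac{(tM/2)^j}{j!}(\x\cdot\x')^j, \]
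and each kernel $(\x\cdot\x')^j$ is positive semidefinite. Thus $[\nu]^2=\iint e^{-tM|\x-\x'|^2/4}\dd\nu(\x)\dd\nu(\x')$ defines a seminorm on signed measures, which is bounded by the total variation. For fixed $\x'$, the quantity $|\x-\x'|^2/4$ is uniformly distributed on $[0,1]$ with respect to $\sigma$. Hence $U(t)=[\nu]^2\ge0$, where $\nu=\sum_k\delta_{\x_k}-N\sigma$. As $\nu$ has total mass zero, the term $j=0$ does not contribute, and $e^{tM/2}U(t)/t$ is nondecreasing. In particular, $U(t)\ll tM\,U(1/M)$ for $t\le1/M$. It is therefore enough to prove that $U(t)\lesssim1$ for $t\le K^{-1}$.

Fix a smooth nondecreasing function $\chi_0$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\chi=\chi_0(\Delta/K^{10})$, viewed as a function on the sphere by means of $\xi=Mu$. Put $\nu_1=\chi\cdot(\sum_k\delta_{\x_k}-M\sigma)$. The total variation of $\nu-\nu_1$ is $O(K^{10})$, and that of $\nu_1$ is $O(N)$. So it suffices to show that
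\begin{equation}\label{potential}
\int e^{-tM|\x-\x'|^2/4}\dd\nu_1(\x)\quad\textrm{is negligible, uniformly in }\x'\in\mathbb{S}^2.
\end{equation}

Split $\chi$ into the pieces $\chi_H=\chi_0(\Delta/H)-\chi_0(\Delta/(2H))$, where $H=2^jK^{10}\le M$ and $j\ge0$. On the support of $\chi_H$ we have $\Delta\asymp H$. Consider
\[ F(\xi,w)=\chi_H(\xi)e^{-tM|X(\xi/M,w)-\x'|^2/4}=\sum_{n\in\mathbb{Z}}F_n(\xi)e(nw). \]
Since $\sqrt M\,X(\xi/M,w)=(2\sqrt{\Delta}\cos2\pi w,\,2\sqrt{\Delta}\sin2\pi w,\,\sqrt M-2\xi/\sqrt M)$, the derivative $\partial_{\xi}^a\partial_w^b$ of $\sqrt{tM}\,X(\xi/M,w)$ is $O(PH^{-a})$ for $a+b\ge1$, where $P=\sqrt{H/K}\ge1$. A Gaussian has bounded derivatives of every order, so the chain rule gives $\partial_{\xi}^a\partial_w^bF\ll P^{a+b}H^{-a}$. Consequently
\begin{equation}\label{amplitude}
F_n^{(a)}(\xi)\ll_{a,b}(KH)^{-a/2}(1+|n|/P)^{-b}\qquad\textrm{for all }a,b\ge0.
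\end{equation}
The frequencies $|n|>K^{1/4}P$ are thus negligible. Up to a negligible error, Poisson summation gives
\[ \sum_{k}F(\xi_k,w_k)=\sum_{|n|\le K^{-1/4}\sqrt H}\ \sum_{m\in\mathbb{Z}}e(-m\xi_1)\int F_n(\xi)e(n\theta(\xi)+m\xi)\dd\xi . \]
The term $n=m=0$ is exactly the contribution of $M\sigma$.

For any other term, let $\Psi(\xi)=n\theta(\xi)+m\xi$. We have $n^2y+(\Psi')^2/y=Q_{\tau(\xi)}(n,m)\ge K^{-1/10}$, while $n^2y\ll K^{-1/2}$. Hence $|\Psi'|\gg K^{-1/20}H^{-1/2}$ on the support of $\chi_H$. Put $\ell=K^{1/10}\sqrt H\le H$. By \eqref{regular} and \eqref{amplitude},
\[ \Psi^{(j)}\ll K^{-1/4}H^{1-j}\ll|\Psi'|\ell^{1-j}\quad(j\ge2),\qquad F_n^{(a)}\ll\ell^{-a}\quad(a\ge0). \]
Integrating by parts $a\ge2$ times, we bound the integral by $O\left(\int(\ell|\Psi'|)^{-a}\dd\xi\right)$, taken over the support of $\chi_H$. Here $\ell|\Psi'|\gg K^{1/20}$, and the values of $\Psi'(\xi)$ for consecutive $m$ differ by $1$. The sum over $m$ and $n$ is therefore $O(N^2K^{-a/20})$. Since $a$ is arbitrary and there are $O(\log N)$ values of $H$, this proves \eqref{potential}.
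\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}] Let $s$ be complex and $p=s/2$. For $0<\operatorname{Re}p<1$, the identity $\Gamma(p)r^{-p}=\int_0^{\infty}t^{p-1}e^{-tr}\dd t$ gives
\[ \Gamma(p)(M/4)^{-p}(E_s-V_sN^2)=\int_0^{\infty}t^{p-1}(U(t)-N)\dd t . \]
Splitting the integral at any $t_0>0$, we get
\begin{equation}\label{mellin}
\begin{split}
\Gamma(p)\left(\frac M4\right)^{-p}(E_s-V_sN^2)={}&\int_0^{t_0}t^{p-1}U(t)\dd t+\int_{t_0}^{\infty}t^{p-1}\left(T(t)+\frac{N^2e^{-tM}}{tM}\right)\dd t\\
&-N\frac{t_0^p}{p}+\frac{N^2}{M}\cdot\frac{t_0^{p-1}}{p-1}.
\end{split}
\end{equation}
Since $U(0)=0$, this identity extends meromorphically to $\operatorname{Re}p>-1$. It holds for any $N$ distinct points. Let $Z(s)=\int_I\zeta_{\tau(\xi)}(s)\dd\xi$. The theta relation $\vartheta_{\tau}(t)=\vartheta_{\tau}(1/t)/t+1/t-1$ similarly yields
\begin{equation}\label{mellinlattice}
\Gamma(p)\pi^{-p}Z(s)=\int_0^{t_0}t^{p-2}\Theta(1/t)\dd t+\int_{t_0}^{\infty}t^{p-1}\Theta(t)\dd t+(M-2)\left(\frac{t_0^{p-1}}{p-1}-\frac{t_0^p}{p}\right).
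\end{equation}

Take $t_0=K^{-1}$, and subtract \eqref{mellinlattice} from \eqref{mellin}. Both $N$ and $N^2/M$ equal $M-2+O(1)$. The term containing $e^{-tM}$ is negligible, and so is the first integral in \eqref{mellinlattice}, by \eqref{tail}. Lemma \ref{longlemma} shows that the first integral in \eqref{mellin} is $\lesssim1+N^{-\operatorname{Re}p}$. By Lemma \ref{shortlemma}, we have $\int_{t_0}^\infty t^{p-1}(T-\Theta)\dd t\lesssim K^{12|p|}B$. As $\delta$ can be taken arbitrarily small, we conclude that
\begin{equation}\label{complexbound}
D(s):=E_s-V_sN^2-\left(\frac{M}{4\pi}\right)^{s/2}Z(s)\ll(BN^{\operatorname{Re}s/2}+1)N^{\varepsilon},
\end{equation}
uniformly on compact subsets of $\{\operatorname{Re}s>-2\}\setminus\{0,2\}$. This proves \eqref{mainriesz}.

The function $D$ is holomorphic apart from a possible simple pole at $s=2$. Cauchy's formula on the circle $|s|=\varepsilon$ gives $D'(0)\ll BN^{2\varepsilon}$. On the other hand, by \eqref{limitformula},
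\[ D'(0)=E_{\log}-\left(\frac12-\log2\right)N^2+\frac{M-2}{2}\log M-\int_IW(\tau(\xi))\dd\xi , \]
and \eqref{mainlog} follows. In the same way, the constant term of the Laurent series of $D$ at $s=2$ is $O(BN^{1+2\varepsilon})$. By \eqref{limitformula} this constant term is
\[ E_2-\frac{\log4}{4}N^2-\frac{M(M-2)}{4}\left(\log\frac M4+2\gamma-2\log2\right)-\frac M2\int_IW(\tau(\xi))\dd\xi . \]
The last integral is $O(N^{1+\varepsilon})$ by \eqref{Wsize}, so \eqref{maintwo} follows from \eqref{mainlog}.
\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Theorem \ref{spiraltheorem}] Let $b=C/(4\pi)$. We first show that both point sets are spirals with
\begin{equation}\label{archimedes}
\theta'=b\Delta^{-1/2}\left(1+O(\Delta^{-1})\right),\qquad\theta^{(j)}\ll_j\Delta^{1/2-j}\quad(j\ge2).
\end{equation}
For \eqref{bauer}, take $M=N$, $\xi_1=1/2$ and $\theta(\xi)=b\sqrt N\arccos(1-2\xi/N)$. Then $\theta'=b\Delta^{-1/2}$.

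For \eqref{rsz}, take $M=N-1$ and $\xi_1=0$. The recursion reads $w_k-w_{k-1}=g(\xi_k)$ with $g=b\sqrt{M/N}\,\Delta^{-1/2}$. The function $g$ is holomorphic in the strip $0<\operatorname{Re}z<M$. Since $|\Delta(z)|\ge\Delta(\operatorname{Re}z)$, Cauchy's estimate gives $g^{(j)}(z)\ll\Delta(\operatorname{Re}z)^{-1/2-j}$. Let $G$ be a primitive of $g$. We interpolate the $w_k$ by N\"orlund's formula \cite{NO}:
\[ \theta(\xi)=\frac{1}{2\pi i}\int_{\operatorname{Re}z=1/2}G(\xi+z)\frac{\pi^2}{\sin^2\pi z}\dd z=\int_{\mathbb{R}}G\left(\xi+\frac12+iv\right)\frac{\pi}{2\cosh^2\pi v}\dd v . \]
Moving the contour across $z=0$ shows that $\theta(\xi)-\theta(\xi-1)=g(\xi)$ for $2\le\xi\le M-1$. We choose the constant in $G$ so that $\theta(1)=w_2$. Then $\theta$ is real, and $\theta(\xi_k)=w_k$ for $1<k<N$. The weight in the last integral has total mass $1$ and decays exponentially, so \eqref{archimedes} follows by differentiating under the integral sign.

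As $Y=1/(4\pi b^2)$, formula \eqref{archimedes} gives $\tau=b\Delta^{-1/2}(1+ibY\Delta^{-1/2}+O(\Delta^{-1}))$. For $\Delta$ larger than a suitable constant, we thus have
\[ -1/\tau(\xi)=-\sqrt{\Delta}/b+iY+O(\Delta^{-1/2}). \]
The remaining $\xi\in I$ form a set of bounded measure, on which $\tau(\xi)$ stays in a compact subset of the upper half-plane. Hence $h(\tau(\xi))\ll1$, and the family is regular.

Let $f$ be a smooth $\mathrm{SL}_2(\mathbb{Z})$-invariant function with $f(x+iY)=\sum_{k\ge0}a_k\cos2\pi kx$, and let $\rho_M=2\pi\sqrt M/C$. The previous formula and the substitution $\xi=M\sin^2(v/2)$ give
\[ \int_If(\tau(\xi))\dd\xi=\int_0^Mf\left(-\frac{\sqrt{\Delta}}{b}+iY\right)\dd\xi+O(\sqrt N)=\frac M2\sum_{k=0}^\infty a_k\int_0^{\pi}\cos(2\pi k\rho_M\sin v)\sin v\dd v+O(\sqrt N). \]
For $k\ge1$, stationary phase at $v=\pi/2$ evaluates the last integral as $(k\rho_M)^{-1/2}\cos(2\pi k\rho_M-\pi/4)+O(1/(k\rho_M))$. The $a_k$ decay rapidly and $\rho_M=\rho+O(N^{-1/2})$, so
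\begin{equation}\label{horocycle}
\int_If(\tau(\xi))\dd\xi=a_0N+\frac{N}{2\sqrt{\rho}}\sum_{k=1}^{\infty}\frac{a_k}{\sqrt k}\cos\left(2\pi k\rho-\frac{\pi}{4}\right)+O(\sqrt N).
\end{equation}
The theorem follows from \eqref{mainlog} on taking $f=W$ and reading off the $a_k$ from \eqref{W}.
\end{proof}

For Theorem \ref{angletheorem} we need two known facts. The minimum of $W$ is $C_{\triangle}$, and it is attained only on the orbit of $e^{\pi i/3}$; see \cite{OPS}, and \cite{BS} for the value. By Khinchin's theorem \cite{KH}, if $\omega$ is positive and nonincreasing, then for a.e.\ $\alpha$ the inequality $q\|q\alpha\|<\omega(q)$ has finitely or infinitely many solutions according as $\sum_q\omega(q)/q$ converges or diverges.

\begin{proof}[Proof of Theorem \ref{angletheorem}] The points \eqref{kronecker} form a spiral with $M=N$ and $\tau(\xi)=\alpha+iy(\xi)$, where $1/(\pi N)\le y(\xi)\le1$ on $I$. We have
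\[ Q_{\tau(\xi)}(n,m)=n^2y+(n\alpha+m)^2/y\ge2|n|\,\|n\alpha\|, \]
and $Q_{\tau(\xi)}(n,m)\ge1$ if $n=0$ or $n^2\ge\pi N$. Hence
\begin{equation}\label{height}
h(\tau(\xi))\le1+\max_{1\le n\le N}\frac{1}{n\|n\alpha\|}.
\end{equation}
If $\alpha$ is of type $1$, then the family is regular, and Theorem \ref{maintheorem} gives
\begin{equation}\label{geodesic}
\RR_N(\alpha)=\int_1^{N-1}W(\alpha+iy(\xi))\dd\xi+O(N^{\varepsilon}).
\end{equation}

(i) If $\alpha$ is badly approximable, then $\RR_N(\alpha)=O(N)$ by \eqref{Wsize}, \eqref{height} and \eqref{geodesic}. For the converse, take $M=N$ and $t_0=1$ in \eqref{mellin}, and compare the constant terms at $p=0$. Since $U\ge0$, every set of $N$ distinct points satisfies
\[ 2\RR=\int_0^1\frac{U(t)}{t}\dd t+\int_1^{\infty}\frac{T(t)}{t}\dd t+O(N)\ge T(2)\log2-O(N). \]
Suppose that $\kappa=q\|q\alpha\|$ is small, and let $N=\lceil q^2/\kappa\rceil$. For $n=jq$ with $1\le j\le\kappa^{-1/2}$ we have $n\le\sqrt N$ and $\|n\alpha\|\ll N^{-1/2}$. Hence $|\x_{k+n}-\x_k|\ll N^{-1/2}$ for $N/3\le k\le N/2$, and $T(2)\gg\kappa^{-1/2}N$. If $\alpha$ is not badly approximable, then $\kappa$ can be arbitrarily small, and $\RR_N(\alpha)/N$ is unbounded.

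(ii) For a unit speed geodesic $\mathfrak{g}$ in the hyperbolic plane, consider
\[ \int_{1/4}^{1/2}\Big(W\big(\mathfrak{g}(\log(u(1-u)))\big)-C_{\triangle}\Big)\dd u . \]
This is a continuous function on the unit tangent bundle of the modular surface. It is positive, because $W=C_{\triangle}$ only on a discrete set, and it tends to infinity in the cusp by \eqref{Wsize}. Hence it has a minimum $c>0$. The curve $u\mapsto\alpha+iy(Nu)$ has the form appearing in this integral, and $W\ge C_{\triangle}$ everywhere. The claim follows from \eqref{geodesic}.

(iii) We may assume that $\alpha$ is of type $1$. If $\sum1/\psi(k)<\infty$, then a.e.\ $\alpha$ satisfies $n\|n\alpha\|\gg1/\psi(\log n)$ for $n\ge2$. Formulas \eqref{Wsize}, \eqref{height} and \eqref{geodesic} then give $\RR_N(\alpha)\ll N\psi(\log N)$.

If the series diverges, then for a.e.\ $\alpha$ and every $A\in\mathbb{N}$ there are infinitely many $q$ with $\kappa=q\|q\alpha\|<1/(A\psi(3\log q))$. Let $N=\lceil q^2/\kappa\rceil$, which is at most $q^3$ for large $q$. For $N/3\le\xi\le N/2$ we have $y(\xi)\asymp\|q\alpha\|/q$, so $h(\tau(\xi))\gg1/\kappa\ge A\psi(\log N)$. By \eqref{Wsize} and \eqref{geodesic}, $\RR_N(\alpha)\ge c'AN\psi(\log N)-O(N)$ with an absolute constant $c'>0$. Since $A$ is arbitrary, the upper limit is infinite.
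\end{proof}

\subsection{The golden angle}

For $\alpha=1/\phi$, the geodesic in \eqref{geodesic} approaches a closed geodesic. We integrate along the latter by Hecke's method; see \cite[Chapter II]{SI}. Let $\mu'$ denote the conjugate of $\mu\in\mathbb{Q}(\sqrt5)$. For $k\in\mathbb{Z}$, let $\omega_k=\pi k/\log\phi$ and
\[ L(p,k)=\sum_{(\mu)}\frac{|\mu/\mu'|^{i\omega_k}}{|\mu\mu'|^p}, \]
where the sum is over the nonzero ideals of $\mathbb{Z}[\phi]$, all of which are principal. Then $L(p,0)=\zeta(p)L_5(p)$. For $k\neq0$, the function $L(p,k)$ is entire and $L(1,k)\neq0$ by a theorem of Hecke \cite{HE}. The zeta function of $\mathbb{Q}(\sqrt5)$ also occurs in the work of Haase and Nagel \cite{HN} on tensor product energies of Fibonacci lattices in the flat torus.

\begin{proof}[Proof of Theorem \ref{fibonaccitheorem}] The numbers $\mu=n/\phi+m$ run through $\mathbb{Z}[\phi]$, and $\mu-\mu'=n\sqrt5$. With $e^v=\sqrt5/y$ and $y\le1$,
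\[ Q_{1/\phi+iy}(n,m)=\frac{e^v\mu^2+e^{-v}(\mu'-\mu)^2}{\sqrt5}=(1+O(y))\,\frac{e^v\mu^2+e^{-v}\mu'^2}{\sqrt5}. \]
The last fraction is a positive definite form of determinant $1$ in $(n,m)$, so it equals $Q_{\tau_v}$ for a unique $\tau_v$. The hyperbolic distance between $1/\phi+iy$ and $\tau_v$ is $O(y)$. Replacing $\mu$ by $\phi\mu$ shows that the class of $\tau_v$ modulo the action of $\mathrm{GL}_2(\mathbb{Z})$ on forms has period $2\log\phi$. By \eqref{limitformula}, $W(\tau_v)$ depends only on this class. In particular, $\tau_v$ stays in a compact part of the modular surface, and $W(1/\phi+iy)=W(\tau_v)+O(y)$. Since $\int_Iy(\xi)\dd\xi\ll\log N$, formula \eqref{geodesic} gives the asymptotics in the theorem with
\[ \Phi(v)=\int_0^1W\left(\tau_{v+\log(4\sqrt5\pi u(1-u))}\right)\dd u . \]

The units of $\mathbb{Z}[\phi]$ are $\pm\phi^j$, $j\in\mathbb{Z}$. For $\operatorname{Re}p>1$, we can therefore unfold the integral:
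\begin{equation}\label{hecke}
\begin{split}
\frac{1}{2\log\phi}\int_0^{2\log\phi}\zeta_{\tau_v}(2p)e^{-i\omega_kv}\dd v&=\frac{5^{p/2}}{\log\phi}\sum_{(\mu)}\int_{\mathbb{R}}\frac{e^{-i\omega_kv}\dd v}{(e^v\mu^2+e^{-v}\mu'^2)^p}\\
&=\frac{5^{p/2}\,\Gamma\left(\frac{p+i\omega_k}{2}\right)\Gamma\left(\frac{p-i\omega_k}{2}\right)}{2\log\phi\ \Gamma(p)}L(p,k).
\end{split}
\end{equation}
In the second step we shifted $v$ by $\log|\mu'/\mu|$ and used Euler's beta integral. Let $p\to1$. For $k\neq0$, formula \eqref{limitformula} shows that the left hand side tends to $2\pi$ times the $k$th Fourier coefficient of $W(\tau_v)$. The integration over $u$ contributes another beta integral, and the coefficient of $e^{i\omega_kv}$ in $\Phi(v)$ is
\begin{equation}\label{fourier}
\frac{\sqrt5\,L(1,k)}{4\log\phi\,\cosh(\pi\omega_k/2)}\cdot(4\sqrt5\pi)^{i\omega_k}\frac{\Gamma(1+i\omega_k)^2}{\Gamma(2+2i\omega_k)}\neq0 .
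\end{equation}
Hence $\Phi$ is not constant. For $k=0$ we compare the constant terms in \eqref{hecke} at $p=1$, using $L_5(1)=2\log\phi/\sqrt5$. If $\overline{\Phi}$ denotes the mean value of $\Phi$, this gives
\[ 2\pi\left(\gamma-\log2+\frac{\log\pi}{2}+\overline{\Phi}\right)=\pi\left(\frac{\log5}{2}-2\log2+\gamma+\frac{L_5'(1)}{L_5(1)}\right), \]
which is the stated formula.
\end{proof}

\section{Related energies and point sets}\label{relatedsection}

\subsection{Riesz energies}

The critical exponent $s=2$ is covered by inserting Theorem \ref{spiraltheorem} or Theorem \ref{fibonaccitheorem} into \eqref{maintwo}. For the other exponents we have the following result.

\begin{thm}\label{riesztheorem} Let $s>-2$, $s\neq0,2$. The points \eqref{rsz} and \eqref{bauer} satisfy
\[ E_s=V_sN^2+\frac{2}{(4\pi)^{s/2}}\left(\zeta(s)Y^{s/2}+\frac{\sqrt{\pi}\,\Gamma\left(\frac{s-1}{2}\right)\zeta(s-1)}{\Gamma(s/2)}Y^{1-s/2}\right)N^{1+s/2}+O(N^{3/4+s/2}+N^{\varepsilon}), \]
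where $Y=4\pi/C^2$, and the coefficient is understood as a limit at $s=1$. The Fibonacci points satisfy
\[ E_s=V_sN^2+\Phi_s(\log N)N^{1+s/2}+O(N^{s/2+\varepsilon}+N^{\varepsilon}), \]
where $\Phi_s$ is a smooth function with period $2\log\phi$ and mean value
\[ \left(\frac{\sqrt5}{4\pi}\right)^{s/2}\frac{\Gamma(s/4)^2\,\zeta(s/2)L_5(s/2)}{2\log\phi\ \Gamma(s/2)} . \]
The implied constants depend only on $s$, $C$ and $\varepsilon$.
\end{thm}

\begin{proof} The function $f(\tau)=\zeta_{\tau}(s)$ is smooth, invariant under $\mathrm{SL}_2(\mathbb{Z})$ and even in $\operatorname{Re}\tau$. By the classical formula for the constant term of an Eisenstein series, $\int_0^1f(x+iY)\dd x$ is twice the expression in parentheses. The first claim thus follows from \eqref{mainriesz} and \eqref{horocycle}.

As in the proof of Theorem \ref{fibonaccitheorem}, we have $f(1/\phi+iy)=f(\tau_v)+O(y)$. The second claim then follows from \eqref{mainriesz}, where $\Phi_s$ is defined like $\Phi$ with $(4\pi)^{-s/2}f$ in place of $W$. Its mean value is given by the analytic continuation of \eqref{hecke} with $k=0$.
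\end{proof}

For example, the Coulomb energy of the generalized spiral points is
\[ E_1=N^2-\frac{4\log C-2\gamma}{C}N^{3/2}+O(N^{5/4}). \]
By Stolarsky's invariance principle (see \cite{BHS}), the case $s=-1$ gives an asymptotic formula for the $L^2$ spherical cap discrepancy of both families. An explicit set whose $L^2$ discrepancy has the optimal order $N^{-3/4}$ was first obtained by Beltr\'an, Marzo and Ortega-Cerd\`a \cite{BMO}, using a different construction.

\subsection{Rational Fibonacci lattices}

Aistleitner, Brauchart and Dick \cite{ABD} studied the points $X(k/N,kF_{j-1}/F_j)$, $0\le k<N$, where $N=F_j$ is a Fibonacci number. They form a spiral with $M=N$, $\xi_1=0$ and $\theta'=F_{j-1}/F_j=1/\phi+O(N^{-2})$. The corresponding $\tau(\xi)$ is within hyperbolic distance $O(1/N)$ of $1/\phi+iy(\xi)$. Hence this family is regular, and the integrals in Theorem \ref{maintheorem} differ from those of the Fibonacci points by $O(1)$. Theorem \ref{fibonaccitheorem} and the second part of Theorem \ref{riesztheorem} therefore hold for these sets without change. Since $\log F_j=j\log\phi-\frac12\log5+O(N^{-2})$, the ratio $\RR/N$ now converges along the even and along the odd indices, to $\Phi(-\frac12\log5)$ and $\Phi(\log\phi-\frac12\log5)$ respectively.

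\end{document}
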